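\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\title{Primitive ideals for graded Lie tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
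A basic problem for toroidal Lie algebras, and more generally for graded Lie tori, is to describe their irreducible modules. The known classifications assume that the modules are integrable or have finite-dimensional weight spaces. In this paper we drop both assumptions and classify all the irreducible modules up to their annihilators, in every nullity and at every level. A primitive ideal for a Lie torus is given by a closed subscheme of an algebraic torus, a central character living on this subscheme, and an orbit of primitive ideals for a finite-dimensional Lie algebra attached to its isolated and embedded points. For the graded Lie torus these data are taken up to translation. We also describe the prime ideals for the Lie torus, and show that its rational ideals are exactly its primitive ideals.
\end{abstract}

\maketitle

\section{Introduction}

The irreducible modules of a finite-dimensional Lie algebra can be studied in two ways. One may list the modules in some well-behaved class. One may also consider all of them at once and list their annihilators in the enveloping algebra, that is, the \emph{primitive ideals}. The second problem, put forward by Dixmier \cite{D}, has been solved \cite{Du1,Du2,MR2}, even though a list of all irreducible modules is out of reach. This paper deals with the same problem for the multivariable analogues of affine Kac--Moody algebras.

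Let $LT$ be a centreless Lie torus of nullity $n$ which is finitely generated over its centroid. Such algebras are multiloop algebras, and they occur as the centreless cores of almost all extended affine Lie algebras \cite{ABFP}. We write $\overline{LT}$ for the universal central extension of $LT$. Adjoining $n$ degree derivations gives the \emph{graded Lie torus} $\widetilde{LT}$. For $n=1$ this is an affine Kac--Moody algebra, and in the untwisted case it is a toroidal Lie algebra.

The irreducible integrable modules with finite-dimensional weight spaces were classified by V.~Chari and A.~Pressley in the affine case \cite{C2,CP1}. For $\widetilde{LT}$ this was done by S.~Eswara Rao and S.~Sharma at non-zero level \cite{ES} and by S.~Pal at level zero \cite{P}. Integrability was removed for affine algebras in \cite{DG} and for untwisted current algebras in \cite{La}. Many irreducible modules lie outside these classes, already for $n=1$ (see \cite{CP2,GZ}). Much less is known about annihilators. Chari determined those of Verma modules \cite{C1}. The closest result to ours is due to R.~Biswal and S.~Sierra \cite{BS}. They proved that the central quotients of the enveloping algebra of an affine algebra are simple at non-zero level, and that at level zero their proper quotients have polynomial growth. We know of no published classification for $n\geqslant2$. There the centre of $\overline{LT}$ is infinite-dimensional, and $LT$ has many infinite-dimensional proper quotients.

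Our purpose is to classify all the primitive ideals of $U(\overline{LT})$ and of $U(\widetilde{LT})$. The centroid $R$ of $LT$ is a Laurent polynomial ring. We show that a primitive ideal of $U(\overline{LT})$ amounts to the following three data, and that all such data occur.
\begin{enumerate}
\item An ideal $\fa$ of $R$, that is, a closed subscheme $Y=\Spec B$ of a torus, where $B=R/\fa$.
\item A linear functional $\chi$ on $\Omega_B/\dd B$.
\item A faithful orbit of primitive ideals for a finite-dimensional Lie algebra, which is built from the isolated and embedded points of $Y$.
\end{enumerate}
In particular, the positive-dimensional part of $Y$ contributes no relations beyond the linear ones. The third datum is governed by the classical theory. When $Y$ has no isolated points it is simply an orbit of linear forms.

The shape of this answer recalls Roseblade's theorem on prime ideals in polycyclic group algebras \cite{R}, and the use of finite-dimensional ideals by Bergen and Passman \cite{BP}. Our main tool is an operator which acts on the factors of a product independently of each other. It is built by making tensors vanish along diagonals, a device familiar from locality in vertex algebras and from the differentiators of \cite{BF}. It turns any relation in a prime quotient into a generalized identity, to which Martindale's theorem \cite{Ma} applies. The paper is arranged as follows.

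In Section \ref{Notation} we fix notation and quote the results on rational ideals that we need. In Section \ref{Support} we attach the pair $(\fa,\chi)$ to an ideal. The separating operators are constructed in Section \ref{Separating} (see Proposition \ref{Separation}). In Section \ref{Passing} we use them to prove that a rational ideal is generated by its linear part and by its intersection with the enveloping algebra of a finite-dimensional Lie algebra (see Theorem \ref{Control}). This also describes all the prime ideals (see Corollary \ref{Primes}). In Section \ref{Recovering} we construct an irreducible module for each set of data, and so obtain the classification for $\overline{LT}$ (see Theorem \ref{Ungraded}).

In Section \ref{Final} we add the degree derivations. We conclude that, apart from the kernels of characters, \emph{the primitive ideals of $U(\widetilde{LT})$ are in bijection with the above triples, with $Y$ non-empty, up to translation by the torus} (see Theorem \ref{Classification}). The last section applies this to the question raised at the end of \cite{P}.

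\section{Notations and Preliminaries}\label{Notation}

The ground field is $\CC$ unless another one is named. Ideals of associative algebras are two-sided.

\subsection{Graded Lie Tori}
Let $\fg$ be a finite-dimensional simple Lie algebra with Killing form $(\cdot|\cdot)$. Let $\sigma_1,\dots,\sigma_n$ be commuting automorphisms of $\fg$ of orders $m_1,\dots,m_n$, and put $\Gamma=m_1\ZZ\oplus\dots\oplus m_n\ZZ$. The joint eigenspaces give a grading $\fg=\bigoplus\fg_{\bar k}$ by $\ZZ^n/\Gamma$. Set
\[
LT=\bigoplus_{k\in\ZZ^n}\fg_{\bar k}\otimes t^k,\qquad R=\CC[t_1^{\pm m_1},\dots,t_n^{\pm m_n}].
\]
We assume that $LT$ is a Lie torus in the sense of \cite{ABFP,P}. The only part of this assumption that we use is that $\fg_{\bar0}$ is simple. Note that $LT$ is a Lie algebra over $R$, free of rank $\dim\fg$.

The module of differentials $\Omega_R$ has the basis $K_i=\dd t_i/t_i$. For $X=x\otimes t^k$ and $Y=y\otimes t^l$ in $LT$, define
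\[
\langle X,Y\rangle=(x|y)t^{k+l}\in R,\qquad \omega(X,Y)=(x|y)\sum_i k_it^{k+l}K_i\in\Omega_R .
\]
The form $\langle\cdot,\cdot\rangle$ is $R$-bilinear and takes every value in $R$. For $a\in R$ we have
\begin{equation}\label{Cocycle}
\omega(aX,Y)=a\,\omega(X,Y)+\langle X,Y\rangle\,\dd a,\qquad \omega(X,aY)=a\,\omega(X,Y).
\end{equation}
Write $[\cdot,\cdot]_0$ for the bracket of $LT$, and let $\mathcal Z=\Omega_R/\dd R$. The universal central extension of $LT$ is
\[
\overline{LT}=LT\oplus\mathcal Z,\qquad [X,Y]=[X,Y]_0+\omega(X,Y).
\]
It is $\ZZ^n$-graded, so the torus $T=(\CC^\times)^n$ acts on it. The Lie algebra $D$ of $T$ is spanned by the degree derivations $d_1,\dots,d_n$. Finally we put
\[
\widetilde{LT}=\overline{LT}\rtimes D,\qquad U=U(\overline{LT}),\qquad \widetilde U=U(\widetilde{LT}).
\]

\subsection{Ideals of $LT$}

\begin{lmma}\label{Azumaya}
\
\begin{enumerate}
\item $LT$ is perfect. For all large $r$, the products of exactly $r$ operators $\ad X$, with $X\in LT$, span $\End_R(LT)$.
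\item The ideals of $LT$ are the subspaces $\fa LT$, where $\fa$ is an ideal of $R$.
\end{enumerate}
\end{lmma}

\begin{proof}
Let $\mathfrak m$ be a maximal ideal of $R$. Evaluation at a point of $(\CC^\times)^n$ above $\mathfrak m$ maps $LT$ onto $\fg$. Comparing dimensions gives $LT/\mathfrak mLT\cong\fg$. So $LT$ is perfect by Nakayama's lemma. Hence the spans of the products of $r$ operators $\ad X$ form an increasing chain of $R$-modules, and this chain stabilizes. By Burnside's theorem its limit maps onto $\End(\fg)$ for each $\mathfrak m$. Nakayama's lemma now gives (1). Part (2) follows, because $LT$ is a free $R$-module of finite rank.
\end{proof}

\subsection{Rational Ideals}
The \emph{extended centroid} $C(S)$ of a prime algebra $S$ is the field formed by the bimodule maps from non-zero ideals of $S$ to $S$. Two maps are identified if they agree on a non-zero ideal. A prime ideal $P$ of an algebra $S$ over a field $\kk$ is \emph{rational} if $C(S/P)=\kk$. If a group $G$ acts on $S$, we write $(Q:G)=\bigcap_{g\in G}gQ$ for an ideal $Q$. We shall use the following known facts.

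\begin{itemize}
\item[(R1)] \cite{Ma,BMM} For a prime algebra $S$, the central closure $S\cdot C(S)$ is prime with extended centroid $C(S)$. Suppose that $C(S)=\kk$ and that
\[
\textstyle\sum_j a_{j0}u_1a_{j1}\cdots u_\ell a_{j\ell}=0\quad\text{for all } u_1,\dots,u_\ell\in S .
\]
Then $\sum_j a_{j0}\otimes\dots\otimes a_{j\ell}=0$ in the tensor power of $S$ over $\kk$. (The case $\ell=1$ is Martindale's theorem, and the general case follows by induction.)

\item[(R2)] \cite{D,Lo,Mo} Over a complex algebra of countable dimension, the endomorphisms of an irreducible module are scalars, and primitive ideals are rational. In the enveloping algebra of a finite-dimensional complex Lie algebra, rational ideals are primitive.

\item[(R3)] \cite{MR1,Lo} Let a connected affine algebraic group $G$ act rationally on an arbitrary complex algebra $S$. A $G$-stable ideal is prime as soon as it is prime with respect to $G$-stable ideals. The map $Q\mapsto(Q:G)$ induces a bijection from the $G$-orbits of rational ideals onto the $G$-stable prime ideals $I$ with $C(S/I)^G=\CC$.
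\end{itemize}

\section{The support of an ideal}\label{Support}

In Sections \ref{Support}--\ref{Passing} we work over an arbitrary field $\kk\supseteq\CC$. We extend scalars in $R$, $LT$, $\mathcal Z$ and $U$ without changing the notation. Lemma \ref{Azumaya} remains true. This generality is needed only for Corollary \ref{Primes}.

\begin{dfn}
Let $\fa$ be an ideal of $R$ and $\chi$ a linear functional on $\mathcal Z$. The pair $(\fa,\chi)$ is \emph{admissible} if $\chi$ vanishes on the image of $\fa\,\Omega_R$.
\end{dfn}

Put $B=R/\fa$. Since $b\,\dd a\equiv-a\,\dd b$ modulo $\dd R$, admissibility means that $\chi$ factors through $\Omega_B/\dd B$. By \eqref{Cocycle}, the form $\omega$ descends to an $\Omega_B$-valued form on
\[
L=LT/\fa LT .
\]
An admissible pair therefore defines a Lie algebra and an associative algebra,
\[
\widehat L=L\oplus\kk c,\quad [X,Y]=[X,Y]_0+\chi(\omega(X,Y))c,\qquad F=U(\widehat L)/(c-1).
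\]
The algebra $F$ is the quotient of $U$ by $\fa LT$ and the elements $z-\chi(z)$ for $z\in\mathcal Z$. It contains $\widehat L$, and it is a domain by the PBW theorem.

\begin{lmma}\label{Pair}
Let $P$ be a rational ideal of $U$. There is a unique admissible pair $(\fa,\chi)$ such that $U\to U/P$ factors through $F$ and is injective on $\widehat L$.
\end{lmma}

\begin{proof}
The centre of $U/P$ lies in its extended centroid. So $\mathcal Z$ maps to scalars, which defines $\chi$. If $X\in LT\cap(P+\kk)$, then
\begin{equation}\label{Linear}
[X,Y]_0+\chi(\omega(X,Y))\in P\quad\text{for all }Y\in LT.
\end{equation}
Hence $LT\cap(P+\kk)$ is an ideal of $LT$, say $\fa LT$.

Let $a\in\fa$ and $b\in R$. Apply \eqref{Linear} to $(abX,Y)$ and to $(aX,bY)$, and subtract. By \eqref{Cocycle} we get $\chi(\langle X,Y\rangle a\,\dd b)=0$. Thus the pair is admissible, and so $\chi(\omega(\fa LT,LT))=0$. Now \eqref{Linear} shows that $\fa LT=[\fa LT,LT]_0\subseteq P$. The remaining assertions follow from the definition of $\fa$.
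\end{proof}

We call $Y=\Spec B$ the \emph{support} of $P$. From now on we view $P$ as an ideal of $F$ when convenient.

Fix an admissible pair. Let $\fn$ be the largest finite-dimensional ideal of $B$, which exists because $B$ is noetherian. It is supported at the isolated and embedded points of $Y$. Put
\[
L_0=\fn L,\qquad F_0=U(L_0\oplus\kk c)/(c-1)\subseteq F .
\]
Then $L_0\oplus\kk c$ is a finite-dimensional ideal of $\widehat L$.

\begin{lmma}\label{Function}
There exist $f\in B$ and a non-zero polynomial $q$ with the following properties.
\begin{enumerate}
\item $B/\fn$ is a torsion-free $\kk[f]$-module, where $f$ is treated as a variable.
\item The ideal $\fc=q(f)B$ has annihilator $\fn$. Hence $\fc\cong B/\fn$ and $\fc\cap\fn=0$.
\item $\fc L$ commutes with $L_0$ in $\widehat L$.
\end{enumerate}
Moreover, $f$ can be chosen outside any given proper subspace of $B$.
\end{lmma}

\begin{proof}
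By the maximality of $\fn$, every associated prime $\mathfrak p$ of $B/\fn$ has infinite codimension. So the elements of $B$ which are algebraic over $\kk$ modulo $\mathfrak p$ form a proper subspace. Any $f$ outside these finitely many subspaces satisfies (1).

Choose a polynomial $q_0\neq0$ with $q_0(f)\fn=0$, and put $q=q_0^2$. Then (2) follows from (1). For $a\in\fn$ we have $q(f)a=0$ and
\[
q(f)\,\dd a=q_0(f)\,\dd(q_0(f)a)-q_0(f)a\,\dd q_0(f)=0 .
\]
Together with \eqref{Cocycle}, this gives (3).
\end{proof}

Let $\mu:\widehat L^{\otimes\ell}\to F$ denote multiplication. Choose a vector space complement $L'$ to $L_0$ in $L$, and let $\Sigma^\ell$ be the space of symmetric tensors in $(L')^{\otimes\ell}$. By the PBW theorem, multiplication gives an isomorphism
\begin{equation}\label{PBW}
\bigoplus_{\ell\geqslant0}F_0\otimes\Sigma^\ell\cong F .
\end{equation}
Let $P_0$ be an $\ad L$-stable ideal of $F_0$. Then $P_0F=FP_0$ is an ideal of $F$, and it corresponds to $\bigoplus P_0\otimes\Sigma^\ell$ in \eqref{PBW}. Filtering by $\ell$, we obtain
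\begin{equation}\label{Graded}
\operatorname{gr}(F/P_0F)=(F_0/P_0)\otimes S(L/L_0).
\end{equation}

\section{Separating the factors of a product}\label{Separating}

We keep the admissible pair, the element $f$ and the polynomial $q$. For a finite set $S$ of slots, $L^{\otimes S}$ is a module over the polynomial ring $\kk[z_s:s\in S]$, where $z_s$ multiplies the slot $s$ by $f$.

\begin{lmma}\label{Bracket}
Consider the iterated bracket $L^{\otimes(p+1)}\to\widehat L$ given by
\[
X_0\otimes\dots\otimes X_p\longmapsto[X_0,[X_1,\dots[X_{p-1},X_p]\dots]] .
\]
It vanishes on the multiples of $(z_s-z_{s'})^2$ for all $s\neq s'$. If $s,s'\geqslant1$, it vanishes on the multiples of $z_s-z_{s'}$.
\end{lmma}

\begin{proof}
The inner brackets matter only modulo $c$, where they are $B$-multilinear. This gives the second assertion. For the outer bracket, \eqref{Cocycle} gives
\[
[fX,Y]-[X,fY]=\chi(\langle X,Y\rangle\,\dd f)\,c .
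\]
The right side does not change when a factor $f$ is moved from $X$ to $Y$. The first assertion follows.
\end{proof}

Fix $r\geqslant1$ as in Lemma \ref{Azumaya}. Let $\mathcal E$ be the span of the maps
\[
\ad X_0\,\ad X_1\cdots\ad X_r:L\to\widehat L\qquad(X_0,\dots,X_r\in L).
\]
Equivalently, $\mathcal E$ is spanned by the maps $\ad X_0\circ A$ with $A\in\End_B(L)$. It has two properties.
\begin{itemize}
\item[(E1)] $\ad X\circ\mathcal E\subseteq\mathcal E$ for all $X\in L$.
\item[(E2)] Reduction modulo $c$ maps $\mathcal E$ onto $\End_B(L)$.
\end{itemize}

\begin{ppsn}\label{Separation}
Let $\ell\geqslant1$. There is a non-zero polynomial $\psi\in\kk[z_1,\dots,z_\ell]$ with the following property. For every $E\in\mathcal E^{\otimes\ell}$, there is a linear operator $\delta$ on $F$ such that
\begin{enumerate}
\item $\delta$ preserves every ideal of $F$ and commutes with left multiplication by $F_0$;
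\item $\delta$ kills every product of fewer than $\ell$ elements of $L$;
\item $\delta(\mu(\tau))=\mu(E\psi\tau)$ for every symmetric tensor $\tau\in L^{\otimes\ell}$.
\end{enumerate}
\end{ppsn}

\begin{proof}
Let $S=\{1,\dots,\ell\}\times\{0,\dots,r\}$, which we picture as $\ell$ rows. A tensor $\Xi\in L^{\otimes S}$ defines an element $\rho(\Xi)\in\mathcal E^{\otimes\ell}$, in which the $p$-th row acts by an iterated bracket on the $p$-th factor. Every $E$ has this form.

Let $J$ be the ideal of $\kk[z_s:s\in S]$ generated by the elements $(z_s-z_{s'})^2$ with $s,s'$ in the same row. Identify $z_p$ with the last variable $z_{(p,r)}$ of the $p$-th row. By Lemma \ref{Bracket},
\begin{equation}\label{Rows}
\rho(J\,\Xi)=0,\qquad \rho(\varphi\,\Xi)=\rho(\Xi)\circ\varphi\quad\text{for }\varphi\in\kk[z_1,\dots,z_\ell].
\end{equation}
Now put
\[
\Psi=\prod_{s\in S}q(z_s)\ \prod_{\{s,s'\}}(z_s-z_{s'})^2 ,
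\]
where the second product runs over the pairs of slots in different rows. Let $\Psi_0\in\kk[z_1,\dots,z_\ell]$ be obtained from $\Psi$ by replacing every variable of the $p$-th row by $z_p$. Then $\Psi_0\neq0$, and $\Psi-\Psi_0$ is nilpotent modulo $J$. Hence there are $N\geqslant1$ and a polynomial $\Theta$ with
\[
\psi:=\Psi_0^N\equiv\Psi\Theta\pmod J .
\]
Note that $\psi$ is divisible by $(z_p-z_{p'})^2$ for all $p\neq p'$.

Given $E=\rho(\Xi)$, put $\Xi'=\Psi\Theta\,\Xi$. By \eqref{Rows} we have $\rho(\Xi')=E\psi$. Order $S$ lexicographically, write $\Xi'=\sum\bigotimes_sX_s$ with all $X_s\in\fc L$, and define
\[
\delta=\frac1{\ell!}\sum\prod_{s\in S}\ad X_s .
\]
Assertion (1) holds by Lemma \ref{Function}(3).

Expand $\delta(Y_1\cdots Y_p)$ by the Leibniz rule. There is one term for each map $S\to\{1,\dots,p\}$, which tells us on which factor each slot acts. Suppose that two slots $s,s'$ from different rows act on the same factor. Since $\Xi'$ is a multiple of $(z_s-z_{s'})^2$, this term vanishes by Lemma \ref{Bracket}. In the remaining terms the $\ell$ rows act on pairwise disjoint sets of factors. This is impossible for $p<\ell$, which proves (2).

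If $p=\ell$, then each row acts on exactly one factor. For symmetric $\tau$ we therefore get
\[
\delta(\mu(\tau))=\frac1{\ell!}\sum_{\pi\in\mathfrak S_\ell}\mu\bigl(\pi(E\psi\tau)\bigr).
\]
It remains to see that all these summands are equal. We may assume that $E=E_1\otimes\dots\otimes E_\ell$. Interchanging two adjacent factors, coming from the slots $p$ and $p'$ of $\psi\tau$, produces a term containing $[E_pY_p,E_{p'}Y_{p'}]$. The maps $E_p$ and $E_{p'}$ are $B$-linear modulo $c$, and $(z_p-z_{p'})^2$ divides $\psi$. So this term vanishes by Lemma \ref{Bracket}, and (3) follows.
\end{proof}

\section{Passing to a finite-dimensional Lie algebra}\label{Passing}

\begin{thm}\label{Control}
Let $P$ be a rational ideal of $U$, with pair $(\fa,\chi)$. View $P$ as an ideal of $F$, and put $P_0=P\cap F_0$. Then $P_0$ is an $\ad L$-stable prime ideal of $F_0$, and $P=P_0F$.
\end{thm}

\begin{proof}
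Clearly $P_0$ is $\ad L$-stable. If $I,I'$ are $\ad L$-stable ideals of $F_0$ with $II'\subseteq P_0$, then $(IF)(I'F)\subseteq P$. So one of them lies in $P_0$. The minimal primes over $P_0$ are stable under derivations which preserve $P_0$ \cite[3.3.3]{D}. Some product of them lies in $P_0$, since $F_0$ is noetherian. Hence $P_0$ is prime.

Suppose that $P\neq P_0F$. By \eqref{PBW}, after subtracting an element of $P_0F$, we can find in $P$ an element
\[
u=\sum_ja_j\,\mu(\tau_j)+u',\qquad u'\in\sum_{p<\ell}F_0\,\mu(\Sigma^p).
\]
Here $\ell\geqslant1$, the sum over $j$ is non-empty, the $a_j\in F_0$ are linearly independent modulo $P_0$, and the $\tau_j\in\Sigma^\ell$ are non-zero. Proposition \ref{Separation} gives
\begin{equation}\label{Relation}
\sum_ja_j\,\mu(E\psi\tau_j)\in P\quad\text{for all }E\in\mathcal E^{\otimes\ell}.
\end{equation}
Let $\mathcal K\subseteq F_0\otimes\widehat L^{\otimes\ell}$ be the space of all tensors $\sum_ja_j\otimes E\psi\tau_j$. By (E1), it is stable under $\ad L$ acting on \emph{any one} of the last $\ell$ slots.

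We claim that for every $\sum a\otimes X_1\otimes\dots\otimes X_\ell\in\mathcal K$,
\begin{equation}\label{Identity}
\sum a\,u_1X_1u_2X_2\cdots u_\ell X_\ell\in P\quad\text{for all }u_1,\dots,u_\ell\in F .
\end{equation}
We may assume that the $u_p$ are words in elements of $L$. Move their letters to the far right, one at a time, using $YX_p=X_pY+[Y,X_p]$. Each commutator term has fewer letters, and replaces our tensor by another element of $\mathcal K$. So the left side of \eqref{Identity} is a sum of right multiples of elements \eqref{Relation}. This proves the claim.

By (R1), the image of $\mathcal K$ in $(F/P)^{\otimes(\ell+1)}$ is zero. The $a_j$ are linearly independent in $F/P$, and $\widehat L$ embeds in $F/P$ by Lemma \ref{Pair}. Hence $E\psi\tau_j=0$ for all $E$ and $j$. By (E2) we may take $E$ to be the identity modulo $c$, so $\psi\tau_j=0$ in $L^{\otimes\ell}$.

Now $L/L_0$ is a free $B/\fn$-module. By Lemma \ref{Function}(1), it is a directed union of free $\kk[f]$-modules. Therefore $(L/L_0)^{\otimes\ell}$ is torsion-free over $\kk[z_1,\dots,z_\ell]$. Since $\tau_j$ has non-zero image in this module, we have reached a contradiction.
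\end{proof}

Because $\kk$ was arbitrary, the theorem describes every prime ideal of the complex algebra $U$.

\begin{crlre}\label{Primes}
Let $U$ be the enveloping algebra of $\overline{LT}$ over $\CC$.
\begin{enumerate}
\item The prime ideals of $U$ are exactly the kernels of the maps $U\to F/P_0F$. Here $\kk\supseteq\CC$ is a field, $(\fa,\chi)$ is an admissible pair over $\kk$, and $P_0$ is an $\ad L$-stable prime ideal of $F_0$.
\item Every prime ideal of $U$ is an intersection of primitive ideals.
\end{enumerate}
\end{crlre}

\begin{proof}
(1) Let $P$ be prime and put $\kk=C(U/P)$. By (R1), the central closure of $U/P$ is the quotient of $U\otimes\kk$ by a rational ideal. Theorem \ref{Control} identifies it with some $F/P_0F$. Conversely, $F/P_0F$ is prime by \eqref{Graded}. It is spanned over its central subfield $\kk$ by the image of $U$, so this image is prime too.

(2) By Amitsur's theorems on algebras over uncountable fields \cite{A}, the Jacobson radical of $U/P$ is nil and stays nil after extension of scalars. So it spans a nil ideal $I$ of $F/P_0F$. Suppose that $I\neq0$. Take the symbol in \eqref{Graded} of a non-zero element of $I$, and then its leading coefficient for a monomial order. This coefficient generates a non-zero nil left ideal of the prime noetherian ring $F_0/P_0$. That contradicts Levitzki's theorem.
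\end{proof}

\section{Recovering the primitive ideals}\label{Recovering}

From now on $\kk=\CC$. Fix an admissible pair $(\fa,\chi)$. The algebra $L$ acts on $L_0\oplus\CC c$ through a perfect, hence algebraic, Lie algebra of derivations. Let $G$ be the corresponding connected algebraic group. It acts rationally on $F_0$, and the $G$-stable subspaces of $F_0$ are the $\ad L$-stable ones.

\begin{dfn}
A $G$-orbit $\mathcal O$ of primitive ideals of $F_0$ is \emph{faithful} if $(Q:G)\cap L_0=0$ for $Q\in\mathcal O$. In this case we call $(\fa,\chi,\mathcal O)$ an \emph{admissible triple}. We write $P(\fa,\chi,\mathcal O)$ for the kernel of the map $U\to F/(Q:G)F$.
\end{dfn}

Thus $P(\fa,\chi,\mathcal O)$ is generated by $\fa LT$, the elements $z-\chi(z)$, and lifts of the elements of $(Q:G)$.

\begin{lmma}\label{Generic}
There is a linear functional $\eta$ on $\fc$ which vanishes on no non-zero ideal of $B$ contained in $\fc$.
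\end{lmma}

\begin{proof}
We may assume that $\fc\neq0$. Let $b_1,b_2,\dots$ be a basis of $\fc$. We run through the pairs $(j,p)$ with $1\leqslant j\leqslant p$, and at each step extend $\eta$ from a finite-dimensional subspace $W$.

Let $W_p$ be the span of $b_1,\dots,b_p$. By Lemma \ref{Function}, $W+W_p$ lies in a free $\CC[f]$-module. So $f^NW_p\cap W=0$ for large $N$, and we can set $\eta(f^Nb_i)=\delta_{ij}$ for $i\leqslant p$. At the end we extend $\eta$ to $\fc$ arbitrarily. Every coordinate of an element $b\in\fc$ is then of the form $\eta(f^Nb)$. Hence $\eta(Bb)\neq0$ if $b\neq0$.
\end{proof}

\begin{ppsn}\label{Existence}
For every admissible triple, the ideal $P(\fa,\chi,\mathcal O)$ is primitive and its pair is $(\fa,\chi)$.
\end{ppsn}

\begin{proof}
Let $V_0$ be an irreducible $F_0$-module with annihilator $Q\in\mathcal O$. Choose $0\neq e\in\fg_{\bar0}$ with $(e|e)=0$. Then $\fc e\cong\fc$ is an abelian subalgebra of $\widehat L$. By Lemma \ref{Function}, it commutes with $L_0$ and meets it trivially. Let $be$ act on $V_0$ by the scalar $\eta(b)$, and induce from $L_0\oplus\fc e\oplus\CC c$ to $\widehat L$. The induced module is non-zero and cyclic, so it has an irreducible quotient $V$. This quotient contains $V_0$ and is generated by it.

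The ideal $\Ann_{F_0}V$ is $G$-stable and lies in $Q$. On the other hand, $(Q:G)FV_0=F(Q:G)V_0=0$. Hence $\Ann_{F_0}V=(Q:G)$.

By (R2), $\Ann_UV$ is rational. Its pair has the form $(\fa',\chi)$ with $\fa'\supseteq\fa$. Put $\mathfrak i=\fa'/\fa$, so that $\mathfrak iL$ kills $V$. Then $\eta(\mathfrak i\fc)=0$, and Lemma \ref{Generic} gives $\mathfrak i\fc=0$. So $\mathfrak i\subseteq\fn$ and $\mathfrak iL\subseteq(Q:G)\cap L_0=0$. Thus $\fa'=\fa$. Theorem \ref{Control} now gives $\Ann_FV=(Q:G)F$.
\end{proof}

\begin{thm}\label{Ungraded}
An ideal of $U(\overline{LT})$ is primitive if and only if it is rational. The map $(\fa,\chi,\mathcal O)\mapsto P(\fa,\chi,\mathcal O)$ is a bijection from the set of admissible triples onto the set of primitive ideals of $U(\overline{LT})$.
\end{thm}

\begin{proof}
Primitive ideals are rational by (R2). Conversely, let $P$ be rational with pair $(\fa,\chi)$. By Theorem \ref{Control}, we have $P=P_0F$ for a $G$-stable prime ideal $P_0$.

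We check that $C(F_0/P_0)^G=\CC$. An invariant element is represented by a $G$-equivariant bimodule map $\varphi:I\to F_0/P_0$, where $I$ is the non-zero $G$-stable ideal on which it is defined. In particular, $\varphi$ commutes with $\ad L$. By \eqref{PBW}, $F/P$ is a free left $F_0/P_0$-module. So $au\mapsto\varphi(a)u$ is a well-defined map of right modules from the ideal $I\cdot F/P$ to $F/P$. It is also a map of left modules, because $Xau=[X,a]u+aXu$ for $X\in L$. Since $P$ is rational, $\varphi$ is a scalar.

By (R3) and (R2), there is a unique orbit $\mathcal O$ of primitive ideals of $F_0$ with $P_0=(Q:G)$ for $Q\in\mathcal O$. It is faithful by Lemma \ref{Pair}. Hence $P=P(\fa,\chi,\mathcal O)$, and $P$ is primitive by Proposition \ref{Existence}.

The same proposition shows that the pair is determined by $P(\fa,\chi,\mathcal O)$. So is $(Q:G)$, by \eqref{PBW}, and therefore so is $\mathcal O$. Thus the map is injective.
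\end{proof}

\begin{rmk}\label{Third}
The algebra $L_0$ is a direct sum over the finitely many points of $Y$ at which $\fn$ is supported. An isolated point $y$ contributes the truncated current algebra $\fg\otimes B_y$. An embedded point contributes a nilpotent Lie algebra. So $L_0\oplus\CC c$ is algebraic, and the primitive ideals of $F_0$ are described in \cite{Du2,MR2}. If $Y$ has no isolated points, then $L_0\oplus\CC c$ is nilpotent and Dixmier's orbit method \cite[Chapter 6]{D} applies. In that case the faithful orbits correspond to the $G$-orbits of linear forms on $L_0\oplus\CC c$ which take the value $1$ at $c$ and which span the dual space.
\end{rmk}

\begin{exm}
Let $LT=\fg\otimes\CC[t_1^{\pm1},t_2^{\pm1}]$, and put $x=t_1-1$ and $y=t_2-1$. Take $\fa=(xy,y^2)$ and $\chi=0$, so that $Y$ is a curve with one embedded point. Then $\fn=\CC y$ and $F_0=S(\fg)$, and $G$ is the adjoint group of $\fg$. The primitive ideals with this pair correspond to the non-zero coadjoint orbits of $\fg$.
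\end{exm}

\begin{crlre}\label{Consequences}
Let $\chi$ be a linear functional on $\mathcal Z$, and let $U_\chi$ be the quotient of $U$ by the elements $z-\chi(z)$.
\begin{enumerate}
\item $U_\chi$ is primitive. An irreducible $U_\chi$-module is faithful as soon as no non-zero element of $LT$ acts on it by zero.
\item $U_\chi$ is simple if and only if there is no admissible pair $(\fa,\chi)$ with $\fa\neq0$.
\item Every primitive ideal of $U_\chi$ is finitely generated, and the primitive ideals satisfy the ascending chain condition.
\end{enumerate}
\end{crlre}

\begin{proof}
If $\fa=0$, then $\fn=0$, and the only primitive ideal with the pair $(0,\chi)$ is the zero ideal of $U_\chi$. This gives (1). It also gives (2), since maximal ideals are primitive, while an admissible pair with $\fa\neq0$ defines a proper non-zero quotient of $U_\chi$. Part (3) holds because $R$ and $F_0$ are noetherian and $LT$ is a finitely generated $R$-module.
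\end{proof}

For $n=1$, the condition in (2) says that the level is non-zero, and we recover the simplicity theorem of \cite{BS} for the derived algebra. For $n\geqslant2$, non-zero level is no longer enough. For instance, $\chi$ may be a residue along a curve in $\Spec R$.

\section{The final classification theorem}\label{Final}

We now add the degree derivations. The augmentation ideal of $U$ is the primitive ideal with $\fa=R$. The next lemma says that no non-zero element of $D$ becomes inner, even in a generalized sense, modulo any other primitive ideal.

\begin{lmma}\label{Outer}
Let $P$ be a primitive ideal of $U$ other than the augmentation ideal, and let $0\neq\partial\in D$. There are no $a,b,b'\in U$ with $a\notin P$ such that
\begin{equation}\label{Inner}
a\,\partial(u)\,a\equiv aub'-bua\pmod P\quad\text{for all }u\in U .
\end{equation}
\end{lmma}

\begin{proof}
Suppose that \eqref{Inner} holds. Then $a(P+\partial P)a\subseteq P$. Since $P+\partial P$ is an ideal and $P$ is prime, we get $\partial P\subseteq P$. Let $(\fa,\chi)$ be the pair of $P$. Then $\partial$ preserves $\fa LT$, so it preserves $\fa$ and acts on $B\neq0$.

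We first show that $\fn=0$. Take $f$ and $q$ as in Lemma \ref{Function}. Differentiating $q(f)^2\fn=0$ gives $q(f)^2\partial\fn=0$, and hence $\partial\fn\subseteq\fn$. Choose $\gamma\in\Gamma$ with $\partial t^\gamma=\varepsilon t^\gamma$ and $\varepsilon\neq0$. On the finite-dimensional space $\fn$ we have $t^{-\gamma}\circ\partial\circ t^\gamma=\partial+\varepsilon$. Taking traces gives $\fn=0$.

By Theorem \ref{Control}, we now have $U/P=F$. Since $\partial\neq0$ on $B$, we can choose $f$ again so that $\partial f\neq0$. Note that $L$ is torsion-free over $\CC[f]$. Putting $u=1$ in \eqref{Inner} gives $ab'=ba$ in $F$. Putting $u=X\in L$ then gives
\begin{equation}\label{Inner2}
a^2\,\partial X+a[\partial X,a]=a[X,b']-b[X,a].
\end{equation}

Fix $v\in F$. In the commutator $[X,v]$, move the factors involving $X$ to the right. This writes $[X,v]$ as $\sum_jv_jA_j(X)$ plus an element of a fixed finite-dimensional space. Here the $v_j\in F$ have smaller PBW degree than $v$, the $A_j$ lie in $\End_B(L)$, and neither depends on $X$. So \eqref{Inner2} takes the form
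\[
a^2\,\partial X+\sum_jv_jA_j(\partial X)+\sum_jw_jA'_j(X)\in\mathcal W\qquad(X\in L),
\]
where $\deg v_j<\deg a^2$, the maps $A_j,A_j'$ are $B$-linear, and $\mathcal W$ is finite-dimensional.

Take $X=f^NX_0$, so that $\partial X=f^{N-1}\bigl(f\,\partial X_0+N(\partial f)X_0\bigr)$. The expression above is then the image of $(1\otimes f^{N-1})(\theta_0+N\theta_1)$ under the multiplication map $F\otimes L\to F$. The tensors $\theta_0$ and $\theta_1$ do not depend on $N$, and
\[
\theta_1=a^2\otimes(\partial f)X_0+\sum_jv_j\otimes A_j\bigl((\partial f)X_0\bigr).
\]
Choose finite-dimensional subspaces $L_1,L_2$ of $L$ as follows. The space $\mathcal W$ and the left factors of $\theta_0,\theta_1$ lie in the span of the ordered monomials in a basis of $L_1$. The right factors lie in $L_2$. For large $N$ we have $f^{N-1}L_2\cap L_1=0$, and then the PBW theorem forces $\theta_0+N\theta_1=0$.

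Hence $\theta_1=0$. Comparing degrees in the left factor gives $(\partial f)X_0=0$ for every $X_0\in L$. This contradicts $\partial f\neq0$.
\end{proof}

The torus $T$ acts on the primitive ideals of $U$, and hence on the admissible triples. On the support $Y$ it acts by translations.

\begin{thm}\label{Classification}
The primitive ideals of $U(\widetilde{LT})$ are precisely the following.
\begin{enumerate}
\item The kernels of the one-dimensional representations, which are parametrized by $D^*$.
\item The ideals generated by $\bigl(P(\fa,\chi,\mathcal O):T\bigr)$, where $(\fa,\chi,\mathcal O)$ is an admissible triple with $\fa\neq R$.
\end{enumerate}
Two triples give the same ideal in \textup{(2)} if and only if they are conjugate under $T$.
\end{thm}

\begin{proof}
Let $V$ be an irreducible $\widetilde U$-module with annihilator $\widetilde P$, and put $I=\widetilde P\cap U$. If $\overline{LT}$ kills $V$, we are in case (1). Assume from now on that it does not.

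\emph{Step 1: $I=(P:T)$ for a primitive ideal $P$ of $U$.} The ideal $I$ is $T$-stable. If $J$ is a non-zero $T$-stable ideal of $U/I$, then $JV$ and $\{v:Jv=0\}$ are submodules of $V$. So the first is $V$ and the second is zero. In particular, $I$ is prime by (R3).

Let $\varphi:J\to U/I$ be a $T$-equivariant bimodule map. The rule $\sum a_iv_i\mapsto\sum\varphi(a_i)v_i$ is well defined on $V$, because $b\sum\varphi(a_i)v_i=\varphi(b)\sum a_iv_i$ for all $b\in J$. It commutes with $U$ and with $D$, so it is a scalar by (R2). Hence $C(U/I)^T=\CC$. By (R3) and Theorem \ref{Ungraded}, we have $I=(P:T)$ for a primitive ideal $P$, which is unique up to $T$. It is not the augmentation ideal.

\emph{Step 2: $\widetilde P=I\widetilde U$.} We use the usual leading term argument for rings of differential operators. We have $\widetilde U/I\widetilde U=\bigoplus_\nu(U/I)\,d^\nu$. Order the monomials $d^\nu$ first by degree and then lexicographically. Suppose that $\widetilde P$ has non-zero image in this ring. Choose a non-zero element $w=\sum w_\nu d^\nu$ of the image with the smallest leading monomial $d^{\nu_0}$, and put $a=w_{\nu_0}$. Then $\nu_0\neq0$. After replacing $P$ by a conjugate, we may assume that $a\notin P$.

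For $u\in U$, the element $auw-wua$ involves only monomials smaller than $d^{\nu_0}$. So it vanishes. Its coefficients of top degree give
\[
auw_\nu=w_\nu ua\qquad(|\nu|=|\nu_0|).
\]
By (R1), for these $\nu$ we have $w_\nu\equiv\gamma_\nu a\pmod P$ with $\gamma_\nu\in\CC$ and $\gamma_{\nu_0}=1$.

Write $\nu_0=\nu+e_i$ with $\nu\geqslant0$, where $e_1,\dots,e_n$ is the standard basis of $\ZZ^n$. The coefficient of $d^\nu$ gives
\[
auw_\nu=w_\nu ua+\sum_j(\nu_j+1)\,w_{\nu+e_j}\,d_j(ua).
\]
Put $\partial=\sum_j(\nu_j+1)\gamma_{\nu+e_j}d_j$, which is non-zero. Reducing modulo $P$, we obtain \eqref{Inner} with $b=w_\nu$ and $b'=w_\nu-\partial(a)$. This contradicts Lemma \ref{Outer}.

\emph{Step 3: every ideal in \textup{(2)} occurs.} Let $V_0$ be an irreducible $U$-module with annihilator $P=P(\fa,\chi,\mathcal O)$, where $\fa\neq R$. The cyclic module $\widetilde U\otimes_UV_0$ has an irreducible quotient $V$, which contains $V_0$ and is generated by it. As in Proposition \ref{Existence}, we get $\Ann_UV=(P:T)$. By Steps 1 and 2, the annihilator of $V$ in $\widetilde U$ is generated by $(P:T)$.

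Finally, $(P:T)\widetilde U\cap U=(P:T)$. So the last assertion follows from (R3) and Theorem \ref{Ungraded}.
\end{proof}

\begin{rmk}
A module whose annihilator corresponds to $(\fa,\chi,\mathcal O)$ has level $(\chi(K_1),\dots,\chi(K_n))$. The non-trivial level zero modules classified in \cite{P} give exactly the triples in which $Y$ is a non-empty reduced finite set, $\chi=0$, and $\mathcal O$ consists of an ideal of finite codimension.
\end{rmk}

\section{Afterword}

Let $A=\CC[t_1^{\pm1},\dots,t_n^{\pm1}]$. For $i=1,2$, let $V_i$ be an irreducible component of the loop module $\overline V_i\otimes A$, where $\overline V_i$ is a finite-dimensional irreducible $LT$-module. Pal asks in \cite{P} whether $V_1\cong V_2$ implies $\overline V_1\cong\overline V_2$.

The answer is that it does so exactly up to the action of $T$. Evaluation at $t=1$ maps $V_i$ onto $\overline V_i$, and it follows that $\Ann_UV_i=(\Ann_U\overline V_i:T)$. If $V_1\cong V_2$, then (R3) shows that the annihilators of $\overline V_1$ and $\overline V_2$ are conjugate under $T$. Hence $\overline V_1$ is isomorphic to a twist of $\overline V_2$ by an element of $T$. The twist cannot be omitted, since it leaves the loop module unchanged up to isomorphism but translates the support.

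Our argument uses that $LT$ is a finite module over a commutative ring, and that only degree derivations are added. We have not treated the following cases.

\medskip\noindent
\textbf{Problem.} Classify the primitive ideals for the Lie tori coordinatized by quantum tori which are not finite over their centres, and for the extended affine Lie algebras which contain derivations of non-zero degree.

\end{document}
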